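# Stone duality for profinite categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lenke, Urbat and Milius proved that derivation algebras are dual to profinite ordered monoids, for homomorphisms and for continuous relational morphisms. We extend this duality to all profinite ordered categories, with no restriction on the space of objects, and to all closed relational morphisms. The algebras need not be locally finite. The main step is a characterization of profiniteness: a Priestley category is profinite if and only if it is a closed full subcategory of one whose source and target maps are open, and one open map already suffices. We also answer a question of Gehrke and a question of Fussner and Palmigiano on residuation algebras with functional duals.

## 1. Introduction

### 1.1 Previous results

A *residuation algebra* is a bounded distributive lattice with binary operations $\backslash$ and $/$ such that $a\backslash(-)$ preserves finite meets, including the empty one, and
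$$b\le a\backslash c\iff a\le c/b .$$
We write $ab\le c$ for these equivalent inequalities. This is a ternary relation; no element $ab$ need exist.

Gehrke [G] characterized the residuation algebras whose dual relation is a function, and related them to profinite algebras. Lenke, Urbat and Milius [LUM, §5.5] proved the strongest duality of this kind known to us:

> *Derivation algebras are dually equivalent to profinite ordered monoids, both for homomorphisms and for continuous relational morphisms.*

A derivation algebra is an associative, prime-unital, locally finite residuation algebra whose finite residuation ideals are pure. (Section 6 notes a small correction concerning units.) The same paper treats categories with many objects, but only without topology [LUM, §6].

There are two obstacles to a duality for profinite categories. First, the proof in [LUM] completes a duality between finite structures, so it needs local finiteness. This always fails when there are infinitely many objects. Second, a category in Stone spaces need not be profinite (see [AC] and Example 3.3).

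Profiniteness was known for monoids [N], for ordered monoids [LUM], for categories with finitely many objects [J], and for Esakia orders [E]. Recently Kaminski [K] showed that a metrizable Stone groupoid with open source and target maps has a profinite geometric realization.

### 1.2 Definitions

We identify a category $X$ with its set of arrows, and its objects with the set $X_0$ of identities. The source and target maps are $s,t\colon X\to X_0$. The product $m(x,y)=xy$ is defined on $X_2=\{(x,y):tx=sy\}$.

We call $X$ a **Priestley category** if $X$ is a Priestley space, comparable arrows have the same source and the same target, $s,t,m$ are continuous, and $m$ is monotone. Functors are always continuous and monotone. A Priestley category is:

- **Stone** if its order is equality;
- **open** if $s,t\colon X\to X_0$ are open maps ($m$ need not be open);
- **profinite** if it is the limit of a directed inverse system of finite Priestley categories.

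A *closed full subcategory* is the full subcategory on a closed set of objects.

For $K,L\subseteq X$, let $KL$ be the set of all defined products. Let $\mathcal U(X)$ be the lattice of clopen upsets of $X$, equipped with the relation $ab\le c$, meaning $ab\subseteq c$, and the operation $\varepsilon c=s^{-1}(c)$.

**Definition.** For a residuation algebra $D$ put $S=\{a\backslash 0:a\in D\}$. We call $D$ **categorical** if the following hold.

- **(A)** $a\backslash(c/b)=(a\backslash c)/b$.
- **(F)** For all $a,c,d$ there is a decomposition $a=a_1\vee\dots\vee a_n$ with $a\backslash(c\vee d)\le (a_i\backslash c)\vee(a_i\backslash d)$ for every $i$.
- **(L)** Each $a\backslash 0$ has a complement $a^?$, and $a^?\backslash a^?=1$.
- **(U)** There is an idempotent bounded-lattice endomorphism $\varepsilon$ with image $S$ such that $\varepsilon(c\backslash c)=\varepsilon(c/c)=1$, and such that $\varepsilon e=1$ implies $e\backslash c\le c$ and $c/e\le c$.
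- **(N)** For each $c$ there is a finite sublattice $Q$ such that every $a\backslash c$ lies in the sublattice generated by $Q\cup S$.

Axiom (F) is a point-free form of Gehrke's "join preservation at primes", and (L) is adapted from [LUM, §6]. We shall see that $\varepsilon$ is unique and that $S$ is a Boolean algebra.

For $p\in S$ put $\hat p=p\wedge(0/\neg p)$. Given a filter $\mathfrak F$ of $S$, the **restriction** $D/\mathfrak F$ is the quotient lattice that identifies $a$ and $b$ when $a\wedge\hat p=b\wedge\hat p$ for some $p\in\mathfrak F$. It inherits $\varepsilon$. The relation $ab\le c$ holds in it when it holds for some representatives.

**Morphisms of categories.** A **closed relational morphism** $X\to X'$ is a closed set $\rho\subseteq X\times X'$ such that:

- (R0) $x_1\ge x\mathrel\rho x'\ge x_1'$ implies $x_1\mathrel\rho x_1'$;
- (R1) every arrow of $X$ is related to some arrow;
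- (R2) if $x\mathrel\rho x'$, $y\mathrel\rho y'$ and $xy$ is defined, then $x'y'$ is defined and $xy\mathrel\rho x'y'$;
- (R3) every identity of $X$ is related to some identity.

This is the ordered, topological form of Tilson's notion [T]. Put $\Diamond K'=\{x: x\mathrel\rho x'\text{ for some }x'\in K'\}$. We call $\rho$ **continuous** if $\Diamond a'$ is open for all $a'\in\mathcal U(X')$. For monoids, the continuous ones are the relational morphisms of [LUM].

**Morphisms of algebras.** We use three types of morphism $D'\to D$.

**(a)** *Subordinations*, that is, relations ${\prec}\subseteq D'\times D$ for which each $\{a:a'\prec a\}$ is a filter and each $\{a':a'\prec a\}$ is an ideal, subject to:

- (M1) $1\prec c$ implies $c=1$;
- (M2) if $a'b'\le c'$ and $c'\prec c$, then $ab\le c$ for some $a,b$ with $a'\prec a$ and $b'\prec b$;
- (M3) $\varepsilon e'=1$ and $e'\prec e$ imply $\varepsilon e=1$.

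**(b)** Maps $h$ that preserve finite joins, $1$, the ternary relation, and the property $\varepsilon e=1$. On residuation algebras, preserving the ternary relation means $h(a\backslash c)\le ha\backslash hc$.

**(c)** Bounded-lattice homomorphisms $h$ that preserve the ternary relation, commute with $\varepsilon$, and satisfy:

- (Back) if $ab\le hc'$, there are finite decompositions $a=\bigvee a_i$ and $b=\bigvee b_j$ such that, for all $i,j$, either $a_ib_j\le0$, or $a_i\le ha'$ and $b_j\le hb'$ for some $a',b'$ with $a'b'\le c'$.

### 1.3 New results

**Theorem 1 (duality).**

1. The structures $\mathcal U(X)$ with $X$ open are, up to isomorphism, exactly the categorical residuation algebras. Every such $X$ is profinite.
2. The structures $\mathcal U(X)$ with $X$ profinite are, up to isomorphism, exactly the restrictions of categorical residuation algebras.
3. In both cases $\mathcal U$ is a dual equivalence, for each of three choices of morphisms. Closed relational morphisms correspond to type (a), continuous ones to type (b), and functors to type (c).
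4. A Boolean residuation algebra is categorical if and only if it satisfies (F), the equations (A) and (L), and, for all $n\ge1$, the equations
$$e\backslash0=0=0/e,\qquad\text{where } e=\bigwedge_{i=1}^n\big((c_i\backslash c_i)\wedge(c_i/c_i)\big).\tag{E}$$

The duality of [LUM] is the one-object case, with morphisms of types (b) and (c). Openness is the exact condition under which $\mathcal U(X)$ has residuals (Lemma 4.1), so the class of categories in part 1 cannot be enlarged.

**Theorem 2 (profiniteness).** For a Priestley category $X$ the following are equivalent.

1. $X$ is profinite.
2. $X$ is isomorphic to a closed full subcategory of an open Priestley category.
3. $X$ is isomorphic to a closed full subcategory of a Priestley category in which at least one of $s,t$ is open.

The same holds with "Stone" in place of "Priestley".

Gehrke asked whether functionality of the dual relation, which is equivalent to (F), is a first-order property [G, §3.2]. Fussner and Palmigiano [FP] showed that it is not a universal property and left the question open. They also asked whether the algebras with functional duals generate the variety of all residuation algebras.

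**Theorem 3.** No set of first-order sentences defines (F) among residuation algebras, even among Boolean associative ones. Moreover, every residuation algebra embeds in a Boolean one that satisfies (F).

So the first answer is no and the second is yes.

## 2. Preliminaries

We identify a bounded distributive lattice with the clopen upsets of its Priestley space. Sublattices contain $0$ and $1$. Set difference is written $a-c$. We use the following standard facts [DP].

- A closed upset is the directed intersection of the clopen upsets containing it.
- An open upset is a union of clopen upsets.
- The upset generated by a closed set is closed.
- The sets $a-c$, with $a,c$ clopen upsets, form a base.
- Clopen upsets of a closed subspace extend to clopen upsets of the whole space.

We also use that a pullback of an open map is open.

**Lemma 2.1.** Let $X$ be a Priestley category and $c\in\mathcal U(X)$.

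1. If $K,L$ are closed upsets with $KL\subseteq c$, then $ab\le c$ for some $a\supseteq K$ and $b\supseteq L$ in $\mathcal U(X)$.
2. The product $xy$ is undefined or lies in $c$ if and only if $ab\le c$ for some $a\ni x$ and $b\ni y$.
3. The set $m^{-1}(c)$ is a finite union of sets $X_2\cap(p\times q)$ with $p,q\in\mathcal U(X)$. It is also a finite intersection of sets $X_2\cap((p\times X)\cup(X\times q))$.

*Proof.* (1) The compact set $\{(x,y)\in X_2:xy\notin c\}$ misses $K\times L$, which is the directed intersection of the sets $a\times b$. So it misses one of them.

(2) Apply (1) to ${\uparrow}x$ and ${\uparrow}y$. The converse is immediate.

(3) The first claim follows from (2) and compactness. For the second, reverse the order of $X$, apply the first claim to $X-c$, and take complements. ∎

## 3. Proof of Theorem 2

A *finite functor* is a functor into a finite Priestley category. Any locally constant map $\kappa$ from $X_0$ to a finite set gives a finite functor
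$$\chi_\kappa(x)=(\kappa(sx),\kappa(tx))$$
into the category with exactly one arrow between any two elements of that set.

The next lemma is modelled on the Myhill–Nerode construction. It uses a least right-compatible preorder instead of a greatest one, which is why one open map suffices.

**Lemma 3.1.** Suppose $t$ is open. If $u\not\le v$ in $X$, then $\varphi u\not\le\varphi v$ for some finite functor $\varphi$.

*Proof.* If $u,v$ are not parallel, some $\chi_\kappa$ works. Assume they are parallel, and choose $c\in\mathcal U(X)$ with $u\in c$ and $v\notin c$. Write
$$m^{-1}(c)=X_2\cap\bigcup_{j\in J}(p_j\times q_j)$$
with $J$ finite, and put $\alpha x=\{j:x\in p_j\}$. The map $\alpha\colon X\to\mathcal P(J)$ is locally constant and monotone.

For an object $k$, define a relation on $t^{-1}(k)$ by
$$R_k=\{(xg,x'g): tx=tx'=sg,\ tg=k,\ \alpha x\subseteq\alpha x'\}.$$
Let $\preceq_k$ be its transitive closure. Then:

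- (i) If $tx=tx'=k$ and $\alpha x\subseteq\alpha x'$, then $(x,x')\in R_k$. To see this, take $g=k$.
- (ii) If $x\preceq_{sg}x'$, then $xg\preceq_{tg}x'g$.
- (iii) If $x\preceq_kx'$ and $x\in c$, then $x'\in c$. This holds for pairs in $R_k$ by the choice of $\alpha$.

Let $r_k=(\alpha\times\alpha)(R_k)$. Its transitive closure $\sqsubseteq_k$ is a preorder on $\alpha(t^{-1}k)$. For $x,x'\in t^{-1}(k)$ we have
$$x\preceq_kx'\iff\alpha x\sqsubseteq_k\alpha x'.\tag{3.1}$$
The forward implication is clear. For the converse, lift each step of an $r_k$-chain to $R_k$. The resulting gaps, including those at the two ends, lie between arrows with equal $\alpha$-values, and (i) bridges them.

Let $F$ be the finite ordered category whose objects are the preorders on subsets of $\mathcal P(J)$. Its arrows are the monotone maps between the associated posets, ordered pointwise and composed from left to right. Put
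$$\varphi k={\sqsubseteq_k},\qquad \varphi g\colon[\alpha x]\mapsto[\alpha(xg)]\quad(tx=sg).$$
By (ii) and (3.1), each $\varphi g$ is a well-defined monotone map. Clearly $\varphi$ preserves identities and products. It is monotone by (i).

It remains to prove continuity. The arrow $\varphi g$ is determined by $r_{sg}$, $r_{tg}$ and
$$T_g=\{(\alpha x,\alpha(xg)):tx=sg\}.$$
Fix $\beta,\beta'\in\mathcal P(J)$. The set $\{g:(\beta,\beta')\in T_g\}$ is the image of a clopen subset of $X_2$ under $(x,g)\mapsto g$. This map is a pullback of $t$, so it is open. The image is therefore open and compact, hence clopen.

Similarly, $\{k:(\beta,\beta')\in r_k\}$ is the image of a clopen subset of $\{(x,x',g):tx=tx'=sg\}$ under
$$(x,x',g)\mapsto(x',g)\mapsto g\mapsto tg .$$
All three maps are open, so this image is clopen too. Thus $\varphi$ is locally constant.

Finally, suppose $\varphi u\le\varphi v$. Evaluating at $[\alpha(su)]$ gives $u\preceq_{tu}v$ by (3.1). This contradicts (iii). ∎

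The image of a functor need not be a subcategory, so separation alone does not give an inverse limit. The next lemma supplies what is missing.

**Lemma 3.2.** Suppose $t$ is open and $\varphi$ is a finite functor. Then $\kappa(k)=\varphi(t^{-1}k)$ is locally constant in $k$. If $\kappa(tx_i)=\kappa(sx_{i+1})$ for $1\le i<n$, then $\varphi(x_1)\cdots\varphi(x_n)$ is defined and lies in $\varphi(X)$.

*Proof.* The set $\{k:f\in\kappa(k)\}=t(\varphi^{-1}f)$ is clopen for each $f$.

We show by induction that $\varphi(x_1)\cdots\varphi(x_i)\in\kappa(tx_i)$. This is clear for $i=1$. If it holds for $i<n$, the product lies in $\kappa(sx_{i+1})$, so it equals $\varphi(w)$ for some $w$ with $tw=sx_{i+1}$. The next product is then $\varphi(wx_{i+1})\in\kappa(tx_{i+1})$. ∎

**Proof of (3)⇒(1).** The full subcategory of $\lim X_i$ on a closed set $Z$ of objects is the limit of the full subcategories on the images of $Z$. Profiniteness also passes to opposite categories. So we may assume that $t$ is open in $X$ itself.

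Fix one representative of each finite ordered category. Regard a finite set $\Phi$ of finite functors as a single functor into the product of their codomains. Let $X_\Phi$ be the subcategory generated by $\Phi(X)$. These categories form a directed inverse system, and we obtain a functor $\eta\colon X\to\lim X_\Phi$. By Lemma 3.1, $\eta$ is an order embedding.

Let $\xi\in\lim X_\Phi$. Given $\Phi$, take $\kappa$ from Lemma 3.2 and put $\Psi=\Phi\cup\{\chi_\kappa\}$. Then $\xi_\Psi=\Psi(x_1)\cdots\Psi(x_n)$ for some arrows $x_i$. Composability in the coordinate $\chi_\kappa$ says that $\kappa(tx_i)=\kappa(sx_{i+1})$. Hence $\xi_\Phi\in\Phi(X)$.

The closed sets $\Phi^{-1}(\xi_\Phi)$ are therefore nonempty and directed, so they have a common point. Thus $\eta$ is onto. By compactness it is an isomorphism. ∎

**Proof of (1)⇒(2).** Let $X=\lim_{i\in I}X_i$, with transition functors $\pi_{ij}\colon X_j\to X_i$ for $i\le j$. We use the Karoubi envelope of a semigroup, with extra data attached to its objects.

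Let $M_i=X_i\sqcup\{0\}$ be the ordered semigroup in which $0$ is absorbing, undefined products are $0$, and $0$ is comparable only with itself. Put $M=\prod_iM_i$. For $i\le j$, the semigroup $M$ acts on the finite set $N_{ij}=M_i\times M_j$ by right multiplication in the coordinates $i,j$.

Define a category $Y$ as follows.

- An object is a pair $(e,V)$, where $e\in M$ is idempotent and $V=(V_{ij})_{i\le j}$ is a family of subsets $V_{ij}\subseteq N_{ij}$ with $V_{ij}e\subseteq V_{ij}$.
- An arrow $(e,V)\to(e',V')$ is an element $g\in M$ with $eg=g=ge'$ and $V_{ij}g\subseteq V'_{ij}$ for all $i\le j$.

Composition and the order on hom-sets come from $M$. The objects form a closed subspace $O$ of $M\times\prod\mathcal P(N_{ij})$, which we order by equality. The arrows form a closed subspace of $O\times M\times O$. So $Y$ is a Priestley category.

*$Y$ is open.* An arrow $g\colon(e,V)\to(e',V')$ has a neighbourhood base indexed by the finite sets $J\subseteq I$. The neighbourhood for $J$ consists of the arrows that agree with it in all coordinates whose indices lie in $J$.

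Let $(\tilde e,\tilde V)$ be an object that agrees with $(e,V)$ on $J$. Put $W_{ij}=V'_{ij}$ if $i,j\in J$, and $W_{ij}=N_{ij}$ otherwise. Then $\tilde eg\colon(\tilde e,\tilde V)\to(e',W)$ is an arrow in the neighbourhood. So $s$ is open.

Now let $(\tilde e,\tilde V)$ agree with $(e',V')$ on $J$. Put $W_{ij}=V_{ij}$ if $i,j\in J$, and $W_{ij}=\emptyset$ otherwise. Then $g\tilde e\colon(e,W)\to(\tilde e,\tilde V)$ is an arrow in the neighbourhood. So $t$ is open.

*The embedding.* View $X$ as a subset of $M$. For $k\in X_0$ put $o(k)=(k,V(k))$, where
$$V_{ij}(k)=\{(\pi_{ij}f,f):f\in X_j,\ tf=k_j\}.$$
Each $x\in X$ is an arrow $o(sx)\to o(tx)$. This defines a functor $X\to Y$ that is an order embedding and a closed topological embedding.

To see that it is full, take an arrow $g\colon o(k)\to o(k')$. Since $(k_i,k_j)\in V_{ij}(k)$ and $kg=g$, we get $(g_i,g_j)\in V_{ij}(k')$. Thus $g_j\in X_j$, $tg_j=k'_j$ and $g_i=\pi_{ij}g_j$ for all $i\le j$. Also $k_jg_j=g_j\ne0$, so $sg_j=k_j$. Hence $g$ is an arrow $k\to k'$ of $X$. ∎

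The implication (2)⇒(3) is trivial. If $X$ is Stone, we may discard the orders on the $X_i$, and then $Y$ is Stone. This proves Theorem 2.

**Example 3.3.** This standard example shows that some hypothesis is needed. Let $q\colon C\to[0,1]$ be a continuous surjection from the Cantor set, and let $X=\{(k,l):qk=ql\}$, a Stone groupoid. Suppose $X=\lim X_i$ with each $X_i$ finite, and take objects with $qk\ne ql$. By compactness, some $X_i$ has no arrow $k_i\to l_i$. The objects $w$ that admit an arrow $k_i\to w_i$ form a clopen union of fibres of $q$ containing $k$ but not $l$. This would disconnect $[0,1]$.

## 4. The duality on objects

### 4.1 Residuals and the dual product

**Lemma 4.1.** Let $X$ be a Priestley category. The map $t$ is open if and only if, for all $a,c\in\mathcal U(X)$, there is a largest $b\in\mathcal U(X)$ with $ab\le c$. That element is then $\{y:ay\subseteq c\}$. The symmetric statement holds for $s$.

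*Proof.* The set $B=\{y:ay\subseteq c\}$ is an upset. Its complement is the image of the clopen set $\{(x,y)\in X_2:x\in a,\ xy\notin c\}$ under the second projection. So $B$ is open, and a largest $b$ exists exactly when $B$ is closed.

If $t$ is open, so is the projection, and $B$ is closed. Conversely, $X_0-B=t(a-c)$, and the sets $a-c$ form a base. ∎

Now let $D$ be any residuation algebra, with Priestley space $X$. Residuation turns finite joins in the denominator into meets. For $x,y\in X$, put
$$x*y=\{c\in D:ab\le c\text{ for some }a\ni x,\ b\ni y\}.$$
This is a possibly improper filter, and it is monotone in $x$ and $y$. The dual of $D$ is *functional* if every $x*y$ is prime or improper. The next lemma is essentially in [G] and [FP].

**Lemma 4.2.**

1. $y\in a\backslash c$ if and only if $c\in x*y$ for all $x\in a$. The symmetric statement holds for $c/b$.
2. The dual of $D$ is functional if and only if (F) holds.

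*Proof.* (1) One direction is immediate. For the other, choose for each $x\in a$ some $a_x\ni x$ with $y\in a_x\backslash c$. Finitely many $a_x$ cover $a$, and $y\in\bigwedge(a_x\backslash c)\le a\backslash c$.

(2) Assume (F), and let $c\vee d\in x*y$. Choose $a\ni x$ with $y\in a\backslash(c\vee d)$. Some $a_i$ contains $x$, so $c$ or $d$ lies in $x*y$.

Conversely, assume functionality. Put $b=a\backslash(c\vee d)$ and fix $x\in a$. Each $y\in b$ lies in $(a'\backslash c)\vee(a'\backslash d)$ for some $a'\ni x$. Finitely many of these sets cover $b$. The meet $a_x$ of $a$ and the corresponding elements $a'$ contains $x$ and satisfies $b\le(a_x\backslash c)\vee(a_x\backslash d)$. Finitely many $a_x$ cover $a$. ∎

### 4.2 From categories to algebras

Let $X$ be an open Priestley category. By Lemma 4.1, $\mathcal U(X)$ is a residuation algebra. We check the axioms.

(A) Both sides equal $\{y:ayb\subseteq c\}$.

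(F) By Lemma 2.1(2), $x*y$ is the prime filter of $xy$ when this product is defined, and is improper otherwise.

(L) We have $a\backslash0=X-s^{-1}(t(a))$. So $a^?=s^{-1}(t(a))$, and $a^?X\subseteq a^?$. It also follows that
$$S=\{s^{-1}(V):V\subseteq X_0\text{ clopen}\}.\tag{4.1}$$

(U) The map $\varepsilon=s^{-1}$ is idempotent with image $S$, and $\varepsilon e=1$ means $X_0\subseteq e$. The remaining conditions follow from the identity laws.

(N) Write $m^{-1}(c)=X_2\cap\bigcap_j((p_j\times X)\cup(X\times q_j))$ by Lemma 2.1(3). Then
$$a\backslash c=\bigcap_j\Big(q_j\cup s^{-1}\big(X_0-t(a-p_j)\big)\Big).$$
So we may take for $Q$ the sublattice generated by the $q_j$.

### 4.3 From algebras to categories

Let $D$ be categorical, with Priestley space $X$. Steps 1–3 use only (F), (A) and (L).

**Step 1: the product.** Declare $xy$ defined when $x*y$ is proper, and let $xy$ be the corresponding point. This product is monotone. Its domain $X_2$ is the complement of $\bigcup_a a\times(a\backslash0)$, so it is a closed downset. Lemma 4.2(1) gives
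$$a\backslash c=\{y:ay\subseteq c\},\qquad c/b=\{x:xb\subseteq c\}.\tag{4.2}$$

**Step 2: associativity.** We claim that $(xy)z$ is undefined or in $c$ if and only if $y\in a\backslash(c/b)$ for some $a\ni x$ and $b\ni z$.

The "if" direction follows from (4.2). For "only if", first find $b\ni z$ with $c/b\in x*y$. Any $b\ni z$ works if $xy$ is undefined. Otherwise $c\in(xy)*z$ provides one. The definition of $x*y$ then provides $a$.

Symmetrically, $x(yz)$ is undefined or in $c$ if and only if $y\in(a\backslash c)/b$ for some such $a,b$. By (A), the two conditions agree. Taking $c=0$ shows that $(xy)z$ is defined exactly when $x(yz)$ is. Varying $c$ shows that they are then equal.

**Step 3: locality.** Suppose $xy$ is defined. Then
$$w(xy)\text{ is defined}\iff wx\text{ is defined}.\tag{4.3}$$
The forward implication follows from Step 2. Conversely, suppose $wx$ is defined. Then $x\in a^?$ for every $a\ni w$. By (L) and (4.2), $xy\in a^?$ for every such $a$. So $w(xy)$ is defined.

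**Step 4: the source map.** Let $s\colon X\to X$ be the continuous idempotent map dual to $\varepsilon$, and put $X_0=s(X)$. Then $\varepsilon e=1$ means $X_0\subseteq e$.

We have $sy=sy'$ exactly when $y$ and $y'$ lie in the same members of $S$. By Step 1, this holds exactly when $xy$ and $xy'$ are defined for the same points $x$. Therefore:

- $xy$ is defined if and only if $x(sy)$ is defined;
- $s(xy)=sx$, by (4.3);
- $y\le y'$ implies $sy=sy'$, since members of $S$ are complemented.

**Step 5: identities.** Since $X_0\subseteq(c/c)\cap(c\backslash c)$ for all $c$, every $k\in X_0$ satisfies $ky\ge y$ and $xk\ge x$ whenever these products are defined.

For each $y$ there is $k\in X_0$ with $ky=y$. Suppose not. Then for every $k\in X_0$, either $ky$ is undefined or $ky\not\le y$. So there are $c_k\in k*y$ with $y\notin c_k$, and $a_k\ni k$ with $y\in a_k\backslash c_k$. Finitely many $a_k$ cover $X_0$. Let $e$ be their join, and let $c$ be the join of the corresponding $c_k$. By (U), $y\in e\backslash c\le c$, a contradiction. Symmetrically, for each $x$ there is $k\in X_0$ with $xk=x$.

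If $k\in X_0$ and $ky$ is defined, then $k=sk=s(ky)=sy$, because $ky\ge y$. So $sy$ is the only element of $X_0$ that composes with $y$ on the left, and $(sy)y=y$.

Suppose $xk=x$ and $xk'$ is defined, with $k,k'\in X_0$. Then $kk'$ is defined by Step 2, so $k=sk'=k'$. Thus there is a unique $tx\in X_0$ for which $x(tx)$ is defined, and $x(tx)=x$.

By Step 4, $xy$ is defined if and only if $tx=sy$. Step 2 gives $t(xy)=ty$. For $k\in X_0$ we have $kk=k$, so $tk=k$. Hence $X$ is a category.

Since $X_2$ is a downset, comparable arrows have the same target. The graph of $t$ is the closed set $X_2\cap(X\times X_0)$, so $t$ is continuous.

**Step 6: continuity of the product.** Given $c$, take $Q$ from (N). We claim that
$$m^{-1}(c)=X_2\cap\bigcup_{q\in Q}\big((c/q)\times q\big).$$
The inclusion $\supseteq$ follows from (4.2). For the converse, let $xy\in c$, and choose $a\ni x$ with $y\in a\backslash c$. Each member of $S$ either contains or misses the fibre $s^{-1}(tx)$. So $a\backslash c$ agrees on this fibre with some $q\in Q$. Then $y\in q$ and $xq\subseteq c$, which proves the claim.

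Thus every $m^{-1}(c)$ is clopen in $X_2$, and $m$ is continuous.

So $X$ is a Priestley category and $D=\mathcal U(X)$. It is open by (4.2) and Lemma 4.1, and profinite by Theorem 2. The residuals determine the category, so they determine $\varepsilon$. This proves Theorem 1(1).

### 4.4 The Boolean case

In an open category, the element $e$ in (E) contains $X_0$. So (E) is necessary.

Conversely, let $D$ be Boolean and satisfy (F), (A), (L) and (E). Steps 1–3 apply. Each $m^{-1}(c)$ is open in $X_2$ by the definition of $x*y$. Since $D$ is Boolean, $m$ is continuous.

Put $X_0=\bigcap_c\big((c\backslash c)\cap(c/c)\big)$. The order is trivial, so each $k\in X_0$ satisfies $ky=y$ and $xk=x$ whenever these products are defined.

By (E) and compactness, each $y$ composes on the left with some $sy\in X_0$ and on the right with some $ty\in X_0$. These elements are unique. For example, if $ky$ and $k'y$ are defined, then so are $k(k'y)$ and $kk'$, whence $k=kk'=k'$. The maps $s,t$ have closed graphs, so they are continuous.

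Applying (4.3) to $y=(sy)y$ shows that $xy$ is defined exactly when $tx=sy$. Associativity gives $s(xy)=sx$ and $t(xy)=ty$. So $X$ is a Stone category. It is open by Lemma 4.1, and $D$ is categorical by §4.2. This proves Theorem 1(4).

### 4.5 Restrictions

Let $D=\mathcal U(Y)$ with $Y$ open. By (4.1), filters $\mathfrak F$ of $S$ correspond to closed sets $Z\subseteq Y_0$. If $p=s^{-1}(V)$, then $\hat p=s^{-1}(V)\cap t^{-1}(V)$. So the full subcategory $X$ on $Z$ is the directed intersection of the sets $\hat p$ with $p\in\mathfrak F$.

The map $a\mapsto a\cap X$ sends $D$ onto $\mathcal U(X)$ and commutes with $\varepsilon$. By compactness, its kernel is the congruence defining $D/\mathfrak F$.

This map preserves the ternary relation. Conversely, if $(a\cap X)(b\cap X)\subseteq c$, compactness gives $(a\wedge\hat p)(b\wedge\hat p)\le c$ for some $p\in\mathfrak F$. Hence $D/\mathfrak F\cong\mathcal U(X)$. Theorem 1(2) now follows from Theorem 2.

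## 5. The duality on morphisms

Let $X,X'$ be Priestley categories, and put $D=\mathcal U(X)$ and $D'=\mathcal U(X')$.

Let $\rho$ be a closed relation satisfying (R0). Then $\Diamond$ sends closed sets to closed upsets. For a closed upset $K'$ and $a\in D$ we have
$$\Diamond K'\subseteq a\iff\Diamond a'\subseteq a\text{ for some }a'\in D'\text{ with }K'\subseteq a'.\tag{5.1}$$
Indeed, if the compact set $\rho[X-a]$ misses $K'$, then it misses some such $a'$.

The following lemma is known [KMJ]. We include a proof in our conventions.

**Lemma 5.1.** The rule $a'\prec a\iff\Diamond a'\subseteq a$ is a bijection between closed relations satisfying (R0) and subordinations. It reverses composition and sends the identity $\ge$ to the identity $\le$. Its inverse is given by
$$x\mathrel\rho x'\iff(x'\in a'\text{ and }a'\prec a\text{ always imply }x\in a).\tag{5.2}$$

*Proof.* Start with $\rho$. Clearly $\prec$ is a subordination. If $(x,x')\notin\rho$, then ${\downarrow}x\times{\uparrow}x'$ misses $\rho$. By compactness, so does some $(X-a)\times a'$ with $x\notin a$ and $x'\in a'$. This proves (5.2).

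Start instead with $\prec$, and define $\rho$ by (5.2). Then $\rho$ is closed, it satisfies (R0), and $a'\prec a$ implies $\Diamond a'\subseteq a$.

Suppose $\Diamond a'\subseteq a$, and fix $x\notin a$. For each $x'\in a'$ there is a pair $b'\prec b$ with $x'\in b'$ and $x\notin b$. Taking finite joins gives $b_x$ with $a'\prec b_x$ and $x\notin b_x$. By compactness, a finite meet of the $b_x$ lies below $a$. Hence $a'\prec a$.

The statement about composition follows from (5.1). The statement about identities is immediate. ∎

**Type (a).** Condition (R1) says that $\Diamond X'=X$, which is equivalent to (M1). Condition (R3) says that $X_0\subseteq\Diamond({\uparrow}X'_0)$, which is equivalent to (M3) by (5.1).

Assume (R2), and let $a'b'\le c'$ and $c'\prec c$. Then $(\Diamond a')(\Diamond b')\subseteq\Diamond c'\subseteq c$. Lemma 2.1(1) gives (M2).

Assume (M2). Let $x\mathrel\rho x'$ and $y\mathrel\rho y'$, with $xy$ defined. Suppose that $c'\prec c$ and that $x'y'$ is undefined or in $c'$. Lemma 2.1(2) gives $a'\ni x'$ and $b'\ni y'$ with $a'b'\le c'$. The elements $a,b$ supplied by (M2) contain $x,y$ respectively, so $xy\in c$.

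Taking $c'=0$ and $c=0$ shows that $x'y'$ is defined. Then (5.2) gives $xy\mathrel\rho x'y'$, which is (R2).

**Type (b).** The relation $\rho$ is continuous exactly when $\Diamond$ restricts to a map $h\colon D'\to D$. This map preserves finite joins, and $a'\prec a$ means $ha'\le a$. By Lemma 5.1, every map that preserves finite joins arises in this way. Conditions (M1)–(M3) then become the remaining conditions in (b).

**Type (c).** A bounded-lattice homomorphism $h\colon D'\to D$ equals $\varphi^{-1}$ for a unique continuous monotone map $\varphi\colon X\to X'$.

Suppose $h$ has type (c). From $h\varepsilon=\varepsilon h$ we get $s\varphi=\varphi s$, so $\varphi$ preserves identities. The map $h$ also has type (b), and its relation is $\{(x,x'):x'\le\varphi x\}$. Let $xy$ be defined. By (R2), $\varphi(x)\varphi(y)$ is defined and is at most $\varphi(xy)$.

For the reverse inequality, let $\varphi(xy)\in c'$. Choose $a\ni x$ and $b\ni y$ with $ab\le hc'$. In (Back), choose $i,j$ with $x\in a_i$ and $y\in b_j$. The case $a_ib_j\le0$ is impossible, so $\varphi(x)\varphi(y)\in c'$. Thus $\varphi$ is a functor.

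Conversely, let $\varphi$ be a functor. Only (Back) needs proof. Suppose $ab\le hc'$. By Lemma 2.1(2) and compactness, $a\times b$ is covered by finitely many rectangles $p_l\times q_l$, each of which either satisfies $p_lq_l\le0$ or equals $ha'\times hb'$ with $a'b'\le c'$.

Decompose $a$ into the finitely many elements $a\wedge\bigwedge\{p_l:x\in p_l\}$, for $x\in a$. Decompose $b$ in the same way using the $q_l$. Each product of two pieces lies in one of the rectangles, which proves (Back).

So $\mathcal U$ is fully faithful for all three types of morphism. It is essentially surjective by Section 4. This completes the proof of Theorem 1. ∎

## 6. Comparison with the duality for monoids

By (4.1), $X$ has exactly one object if and only if $S$ has exactly two elements.

**Derivation algebras are categorical.** Let $D$ be a derivation algebra in the sense of [LUM]. Given $a,c,d$, choose a finite residuation ideal $I$ containing them. It contains every residual of $c$, which gives (N).

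Write $a$ as a join of join-primes $a_i$ of $I$. Purity says that $a_i\backslash(-)$ preserves finite joins in $I$. This gives (F). It also gives $a\backslash0=0$ for $a\ne0$, hence $S=\{0,1\}$ and (L).

For (U), let $e$ be the join-prime unit. Put $\varepsilon c=1$ if $e\le c$, and $\varepsilon c=0$ otherwise. Morphisms of type (b) are then exactly the corelational morphisms of [LUM].

**Units.** As printed, [LUM] requires a unit *element* $e$, satisfying $e\backslash c=c=c/e$. For a monoid $X$, such an element must be the upset of the identity, and this upset need not be open. The additive group of $2$-adic integers is an example. To reach all profinite ordered monoids, one must use a counit, as in (U) and as in the comonoid formulation of [LUM]. We regard the corrected statement for monoids as theirs.

**Local finiteness.** A residuation ideal containing $0$ contains $S$. So a categorical residuation algebra whose category has infinitely many objects is never locally finite.

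The weaker axiom (N) is automatic for Boolean algebras, by Theorem 1(4). It cannot be dropped in general. The chain $\mathbb Z\cup\{\pm\infty\}$, with the residuals of addition ($-\infty$ absorbing), satisfies every axiom except (N).

**Closed relations.** Type (a) is more general than type (b) already for monoids. Consider the one-point compactification $\mathbb N\cup\{\infty\}$ under addition, and $\{0,1\}$ under multiplication. Relate every element of the first monoid to $1$, and also relate $\infty$ to $0$. This is a closed relational morphism, but $\Diamond\{0\}=\{\infty\}$ is not open.

## 7. Proof of Theorem 3

**Functionality is not first-order.** Let $D=\mathcal U(\mathbb N\cup\{\infty\})$, with the trivial order. It is Boolean and categorical. For $k\le n$ we have $\{k\}\backslash\{n\}=\{n-k\}$, so the number of residuals of an element is unbounded.

By the compactness theorem, some elementary extension $D^*$ of $D$ has an element $c$ with infinitely many residuals $a\backslash c$. The algebra $D^*$ is Boolean and satisfies (A), (L), (E) and $S=\{0,1\}$, since these are first-order conditions.

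If $D^*$ satisfied (F), it would satisfy (N) by Theorem 1(4). Since $S=\{0,1\}$, the element $c$ would then have only finitely many residuals. So $D^*$ fails (F), although it is elementarily equivalent to $D$. The dual operation of $D$ is total, so the argument also applies if "functional" is taken to include totality.

**The embedding.** We use unravelling, a standard technique from modal logic. Let $D$ be any residuation algebra, with Priestley space $X$. Write $R(x,y,z)$ if $z$ lies in every member of $x*y$. By Lemma 4.2(1) and the prime filter theorem,
$$y\in a\backslash c\iff\big(R(x,y,z)\text{ and }x\in a\text{ always imply }z\in c\big),$$
and symmetrically for $c/b$.

We build a set $G=\bigsqcup_nG_n$ with a partial product and a labelling $\lambda\colon G\to X$. Start with $G_0=X$, labelled by the identity map. For each $g\in G_n$ do the following.

- For each $(x,z)$ with $R(x,\lambda g,z)$, add two new elements $g',g''$ to $G_{n+1}$, labelled $x,z$, and put $g'g=g''$.
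- For each $(y,z)$ with $R(\lambda g,y,z)$, add two new elements $g',g''$ to $G_{n+1}$, labelled $y,z$, and put $gg'=g''$.

In both cases call $g''$ the *partner* of $g'$. No other products are defined.

The formulas (4.2) make $\mathcal P(G)$ a Boolean residuation algebra. The map $\lambda^{-1}\colon D\to\mathcal P(G)$ is an injective lattice homomorphism. It preserves both residuals, because the labels of every product satisfy $R$ and we have added every required witness.

It remains to prove (F). Fix $C\subseteq G$. Colour each element by its level modulo $3$ and by whether it has a partner lying in $C$. In any defined product, the two factors lie on adjacent levels, and the value is the partner of the higher factor. So the colours of the factors determine whether the product lies in $C$.

Ultrafilters $x$ and $y$ on $G$ contain colour classes $P$ and $P'$ respectively, and $PP'\subseteq C$ or $PP'\subseteq G-C$. Hence $x*y$ contains $C$ or its complement. As $C$ was arbitrary, $x*y$ is prime or improper. Lemma 4.2(2) gives (F). ∎
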